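\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof of the Inapproximability of Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ezra, Feldman and Schlesinger proved that in the \emph{multi-agent} contract model it is NP-hard to approximate the optimal contract within a factor of $0.7$, even for unweighted coverage functions. Most of their proof is an extended analysis of Feige's $k$-prover system. We give a short proof that starts from ordinary two-prover Label Cover. The uncovered fraction of the universe is given exactly by an average of products, and one elementary inequality on these products replaces the multi-prover analysis. The proof also improves the factor to $0.52$.

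For the \emph{multi-action} model, a separate half-page reduction rules out an $n^{-1/2+\varepsilon}$-approximation for coverage functions. This implies both of their hardness results for that model.
\end{abstract}

\section{Introduction}

A principal who cannot observe effort can still encourage it by paying for results. In combinatorial contract design, the probability that her project succeeds is a set function $f$ of the efforts exerted. The computational question is how well she can optimize her payments. We consider two standard settings.

\paragraph{Setting 1: Multi-agent.}
Each of $n$ agents either works or shirks, and $f(S)$ is the success probability when the agents in $S$ work \cite{BFNW12,DEFK23}. For submodular $f$, D\"utting et al.~\cite{DEFK23} gave a constant approximation with value queries and asked whether there is a PTAS. Ezra, Feldman and Schlesinger \cite[Theorem~4.1]{EFS24} showed that a $0.7$-approximation is already NP-hard. Our main purpose is to give a simpler proof of that theorem.

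\paragraph{Setting 2: Multi-action.}
One agent chooses a subset of $n$ actions, and $f(S)$ is the success probability when he chooses $S$ \cite{DEFK21}. Here \cite{EFS24} rules out a constant approximation for submodular $f$ and, by a different reduction, an $n^{-1/2+\varepsilon}$-approximation for XOS $f$.

\subsection{Our Results}

Both results hold when $f$ is given explicitly as a set system, and therefore also under value oracle access.

\medskip
\noindent\textbf{Theorem (multi-agent, submodular):}
Unless $\mathrm{P}=\mathrm{NP}$, the multi-agent problem has no polynomial-time $0.52$-approximation, even for normalized unweighted coverage functions.
\medskip

A $0.7$-approximation is in particular a $0.52$-approximation, so this contains Theorem~4.1 of \cite{EFS24}. The complete proof is in Sections~\ref{sec:promise} and~\ref{sec:agents}. Its only external ingredient is the standard NP-hardness of Label Cover, from which the $k$-prover lemma quoted in \cite{EFS24} is itself derived. We assume no hardness result for coverage.

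The second result is independent of the first. Coverage functions are both submodular and XOS, so it implies Theorems~6.1 and~7.1 of \cite{EFS24}.

\medskip
\noindent\textbf{Theorem (multi-action, submodular):}
Unless $\mathrm{P}=\mathrm{NP}$, for no $\varepsilon>0$ does the multi-action problem have a polynomial-time $n^{-1/2+\varepsilon}$-approximation, even for normalized unweighted coverage functions.
\medskip

We do not revisit the remaining result of \cite{EFS24}, a query lower bound for multi-agent XOS instances.

\subsection{Our Techniques}

\paragraph{Multi-agent.}
As in \cite{EFS24}, we show that it is hard to tell whether $k$ sets partition the universe, or any $xk$ sets cover at most about a $1-e^{-x}$ fraction of it. The new part is the proof of this statement.

Feige's analysis \cite{Feige98} and its extension in \cite{EFS24} rely on \emph{excluding collisions}. They arrange that, for most random strings of the verifier, no two provers agree. This calls for a $k$-prover system built from a code, with weak and strong acceptance. The analysis then discards the random strings that meet too many chosen sets, converts the remaining collisions into randomized prover strategies, and takes $k$ large to compare the resulting bounds.

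We allow collisions and account for them exactly. The universe has one block for each right vertex $v$ of an unmodified Label Cover instance. If a fraction $p_b$ of the neighbors of $v$ offer it the label $b$, then the uncovered fraction of the block is
\[
\prod_b(1-p_b)\ \ge\ e^{-\sum_b p_b}-\max_b p_b .
\]
On average over $v$, the sum is at most $x$ by counting. The maximum is small on average, since otherwise the most popular labels would yield a good labeling. The only parameter in the argument is the soundness of Label Cover.

\paragraph{Multi-action.}
We choose costs so that any overlap between two sets is unprofitable for the agent, which makes his best response an independent set of a graph. We then add one expensive action, a device taken from \cite{EFS24}, so that the size of the payment reveals whether the graph has a large independent set.

\subsection{Related Work}

\paragraph{Hardness of coverage.}
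Our set system is not new. It is Feige's partition system \cite{Feige98}, which builds on Lund and Yannakakis \cite{LY94}, in the Label Cover form recorded by Manurangsi \cite[Theorem~25]{Man20}. That form assumes \emph{weak agreement} soundness: at almost every right vertex, no two neighbors project to the same label. Such instances are obtained by an additional reduction, due to Moshkovitz \cite{Mos15}, and are also used by Barman, Fawzi and Ferm\'e \cite{BFF21}. The instances we use do not have this property. Their right degree exceeds the number of right labels, so every labeling has a collision at every right vertex.

Cohen-Addad et al.~\cite[Appendix~D]{CGKLL19} start from ordinary Label Cover, but use a larger, weighted set system with several sets for each vertex--label pair. A version of Feige's theorem for varying numbers of sets also underlies the hardness of min sum set cover, proved by Feige, Lov\'asz and Tetali \cite{FLT04}.

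Our contribution is the direct analysis of the plain set system under ordinary soundness, for all $x$ at once. The displayed inequality is an elementary case of Poisson approximation \cite{LeCam60}, and decoding by the most popular label is a standard idea.

\paragraph{Multi-agent contracts.}
D\"utting et al.~\cite{DEFK25} rule out a PTAS for submodular $f$ even with demand queries. Feldman, Schlesinger and Shani \cite{FSS26} prove APX-hardness for OXS functions, and give a $(1/6.128)$-approximation for submodular $f$ with value queries. Neither hardness result is stated for coverage functions or for the factor $0.7$. The Cauchy--Schwarz bound on payments in Section~\ref{sec:agents} is the one behind the square-root prices of \cite{DEFK23}.

\section{Model and Preliminaries}

A \emph{normalized unweighted coverage function} is given by a triple $(U,A,h)$ with $h:A\to 2^U$, and is defined by $f(S)=\left|\bigcup_{i\in S}h(i)\right|/|U|$. Every item $i\in A$ has a cost $c_i$, which is positive in all our instances. Success is worth $1$ to the principal. For $\beta\le 1$, a \emph{$\beta$-approximation} is a contract that gives her at least $\beta$ times her optimal utility.

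\paragraph{Setting 1: Multiple agents.}
Agent $i\in A$ is paid $\alpha_i\ge 0$ upon success, and bears the cost $c_i$ if he works. For $i\in S$, write $\mu_i=f(S)-f(S\setminus\{i\})$ for his marginal contribution to $S$. For $S$ to be the set of workers in a Nash equilibrium, we need $\alpha_i\mu_i\ge c_i$ for every $i\in S$. The cheapest such contract makes these inequalities tight and pays nobody else. The principal therefore seeks a set $S$ maximizing
\[
g(S)=\Bigl(1-\sum_{i\in S}\frac{c_i}{\mu_i}\Bigr)f(S),
\]
where $g(S)=-\infty$ if some $\mu_i$ is zero.

\paragraph{Setting 2: Multiple actions.}
The principal offers a single payment $\alpha\in[0,1]$. The agent picks a set $S_\alpha\subseteq A$ maximizing $\alpha f(S)-\sum_{i\in S}c_i$, with ties resolved in her favor. She seeks to maximize $u_P(\alpha)=(1-\alpha)f(S_\alpha)$.

\section{An NP-hard Gap Problem for Coverage Functions}\label{sec:promise}

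This section proves the following proposition. Taking $\delta=\varepsilon^2/M$ in it recovers Proposition~3.2 of \cite{EFS24}.

\begin{proposition}\label{prop:gap}
Fix $0<\delta<e^{-2}$. Given $k\in\mathbb{N}$ and a normalized unweighted coverage function $f=(U,A,h)$ with $f(\{i\})=1/k$ for all $i\in A$, it is NP-hard to distinguish between the following conditions:
\begin{enumerate}
\item Some $k$ of the sets $h(i)$ partition $U$.
\item Every $S\subseteq A$ satisfies $f(S)\le 1-e^{-x}+\sqrt{\delta x}$, where $x=|S|/k$.
\end{enumerate}
\end{proposition}

\subsection{The Label Cover Problem}

An instance consists of a bipartite graph $(L,R,E)$, label sets $\Sigma$ and $\Gamma$, and a map $\pi_{uv}:\Sigma\to\Gamma$ for every edge $uv$, where $u\in L$ and $v\in R$. A labeling $\sigma$ assigns labels from $\Sigma$ to $L$ and labels from $\Gamma$ to $R$. It \emph{satisfies} the edge $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling.

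\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
For every $\delta>0$, it is NP-hard to distinguish Label Cover instances of value $1$ from those of value at most $\delta$. This holds for biregular graphs whose degrees and label sets are bounded in terms of $\delta$ alone.
\end{theorem}

These instances are the $\ell$-fold repetition, for a constant $\ell$, of the clause--variable game for 3SAT-5 \cite[Section~2]{Feige98}. They have degrees $3^\ell$ and $5^\ell$, with $|\Sigma|=7^\ell$ and $|\Gamma|=2^\ell$.

We write $N(w)$ for the set of neighbors of a vertex $w$. Expectations over $u\in L$ and $v\in R$ are uniform. By biregularity, a uniform vertex on either side, together with a uniform neighbor, is a uniform edge.

\subsection{Construction of the Coverage Function}

Take an instance from Theorem~\ref{thm:lc}, with right degree $d$. An item is a left vertex with a label. An element is a right vertex $v$ with a table that names one neighbor of $v$ for each right label. Formally, let $k=|L|$ and
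\begin{gather*}
A=L\times\Sigma,\qquad U=\{(v,z)\mid v\in R,\ z:\Gamma\to N(v)\},\\
h(u,a)=\{(v,z)\in U\mid v\in N(u),\ z(\pi_{uv}(a))=u\}.
\end{gather*}
Since $|U|=|R|\,d^{|\Gamma|}$, the construction takes polynomial time. In a uniform element $(v,z)$, the vertex $v$ is uniform, and given $v$, the entries $z(b)$ are independent uniform neighbors of $v$. In particular, every item $(u,a)$ has value $\frac{|N(u)|}{|R|}\cdot\frac1d=\frac{|N(u)|}{|E|}=\frac1k$.

\subsection{Proof of Proposition~\ref{prop:gap}}

\paragraph{Value $1$ implies condition (1).}
Let $\sigma$ satisfy every edge. Then $(v,z)\in h(u,\sigma(u))$ if and only if $u=z(\sigma(v))$. Hence the $k$ sets $h(u,\sigma(u))$ partition $U$.

\paragraph{Value at most $\delta$ implies condition (2).}
Fix $S\subseteq A$ and let $S_u=\{a\mid (u,a)\in S\}$, so that $\E_u|S_u|=x$. Say that $u\in N(v)$ \emph{offers} the label $b$ to $v$ if $b\in\pi_{uv}(S_u)$. Let $p_{v,b}$ be the fraction of the neighbors of $v$ that offer it $b$, and set
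\[
\lambda_v=\sum_b p_{v,b},\qquad m_v=\max_b p_{v,b}.
\]
A vertex $u$ offers at most $|S_u|$ labels to each neighbor, so $\E_v\lambda_v\le x$.

The element $(v,z)$ is covered by $S$ exactly when, for some $b$, the vertex $z(b)$ offers $b$ to $v$. For a fixed $v$ these events are independent, so the uncovered fraction of the elements $(v,\cdot)$ is
\[
\prod_b(1-p_{v,b})\ \ge\ e^{-\lambda_v}\prod_b(1-p_{v,b}^2)\ \ge\ e^{-\lambda_v}(1-\lambda_v m_v)\ \ge\ e^{-\lambda_v}-m_v .
\]
The three steps use $1+p\le e^p$, then $\prod_b(1-y_b)\ge 1-\sum_b y_b$ for $y_b\in[0,1]$, and then $\lambda e^{-\lambda}\le 1$. Averaging over $v$ and applying Jensen's inequality gives
\begin{equation}\label{eq:cover}
f(S)\le 1-e^{-x}+\E_v m_v .
\end{equation}

To bound $\E_v m_v$, give each $v\in R$ a label $\sigma(v)$ with $p_{v,\sigma(v)}=m_v$. Then give each $u\in L$ a label that satisfies the largest possible fraction $s_u$ of its edges. The value of the instance is at most $\delta$, so $\E_u s_u\le\delta$.

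Let $q_u$ be the fraction of the neighbors $v$ of $u$ to which $u$ offers $\sigma(v)$. Each label in $S_u$ accounts for at most an $s_u$ fraction of the neighbors, so $q_u\le\min\{1,|S_u|s_u\}\le\sqrt{|S_u|s_u}$. Both $\E_v m_v$ and $\E_u q_u$ equal the fraction of edges $uv$ on which $u$ offers $\sigma(v)$. By Cauchy--Schwarz,
\[
\E_v m_v=\E_u q_u\le\E_u\sqrt{|S_u|\,s_u}\le\sqrt{x\delta}.
\]
Together with \eqref{eq:cover}, this is condition (2). \qed

\section{Hardness for Multi-Agent, Submodular $f$}\label{sec:agents}

\begin{theorem}\label{thm:agents}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a $0.52$-approximation to the optimal multi-agent contract, even if $f$ is an explicitly given normalized unweighted coverage function.
\end{theorem}

\begin{proof}
Take $(k,f)$ from Proposition~\ref{prop:gap} with $\delta=10^{-5}$. Let $A$ be the set of agents, and give each agent the cost $1/(3k^2)$.

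\paragraph{Case 1: condition (1) holds.}
If $S$ consists of the $k$ agents of the partition, then $f(S)=1$ and every $\mu_i$ is $1/k$. Thus $g(S)=2/3$.

\paragraph{Case 2: condition (2) holds.}
We show that $g(S)<0.346$ for every $S$. We may assume that $S$ is nonempty and that every $\mu_i$ is positive. Let $x=|S|/k$.

The number $\mu_i$ is the fraction of $U$ covered by $i$ and by no other member of $S$, so $\sum_{i\in S}\mu_i\le f(S)$. By Cauchy--Schwarz, $\sum_{i\in S}1/\mu_i\ge|S|^2/f(S)$, and therefore
\[
g(S)\le f(S)-\frac{x^2}{3}.
\]
This is negative if $x\ge 2$. For $x<2$, we use condition (2) and bound the concave function $1-e^{-x}$ by its tangent at $\ln 2$:
\[
g(S)\ \le\ \frac{1-\ln 2}{2}+\Bigl(\frac x2-\frac{x^2}{3}\Bigr)+\sqrt{2\delta}\ <\ 0.154+\frac{3}{16}+0.0045\ =\ 0.346 .
\]

Since $0.52\cdot\frac23>0.346$, the set $S$ returned by a $0.52$-approximation algorithm has $g(S)>0.346$ in Case~1 and $g(S)<0.346$ in Case~2. Both $f$ and $g$ can be evaluated in polynomial time from $(U,A,h)$. We can thus answer the algorithm's value queries and tell the two cases apart.
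\end{proof}

\section{Hardness for Multi-Action, Submodular $f$}\label{sec:actions}

\begin{theorem}\label{thm:actions}
Fix $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds an $n^{-1/2+\varepsilon}$-approximation to the optimal multi-action contract, even if $f$ is an explicitly given normalized unweighted coverage function.
\end{theorem}

We use the hardness of independent set in its gap form.

\begin{theorem}[\cite{Has99,Zuc07}]\label{thm:is}
For every $0<\eta<1/2$, given an $N$-vertex graph with independence number $\iota$, it is NP-hard to distinguish $\iota\ge N^{1-\eta}$ from $\iota\le N^{\eta}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
We may assume $\varepsilon<1/2$. Take a graph from Theorem~\ref{thm:is} with $\eta=\varepsilon/2$ and $N$ large. The actions are its vertices and one more action $0$, so $n=N+1$. Each vertex covers its incident edges, together with enough private elements to cover $N$ elements in all. Action $0$ covers $N^3$ private elements. We measure values, costs and utilities in units of $1/|U|$. Let
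\[
\alpha_1=1-\frac1{2N}\ <\ \alpha_2=1-\frac{\lceil\sqrt N\,\rceil}{N^3}.
\]
Each vertex costs $\alpha_1N=N-\frac12$, and action $0$ costs $\alpha_2N^3$.

The agent never takes two adjacent vertices, since dropping one of them saves $N-\frac12$ and loses at most $N-1$. When the chosen vertices are independent, each adds $(\alpha-\alpha_1)N$ to his utility, and action $0$ adds $(\alpha-\alpha_2)N^3$. So, for $\alpha<1$, he takes no vertex if $\alpha<\alpha_1$ and a maximum independent set otherwise, and he takes action $0$ exactly when $\alpha\ge\alpha_2$. It follows that
\[
\max_{\alpha<\alpha_2}u_P(\alpha)=(1-\alpha_1)N\iota=\frac{\iota}{2},\qquad
\max_{\alpha\ge\alpha_2}u_P(\alpha)=(1-\alpha_2)(N^3+N\iota)\in\bigl[\sqrt N,\,4\sqrt N\bigr].
\]

\paragraph{Case 1: $\iota\ge N^{1-\eta}$.}
Every $\alpha\ge\alpha_2$ achieves at most an $8N^{-1/2+\eta}$ fraction of the optimum.

\paragraph{Case 2: $\iota\le N^{\eta}$.}
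Every $\alpha<\alpha_2$ achieves at most an $N^{-1/2+\eta}$ fraction of the optimum.

\medskip
For large $N$, both fractions are smaller than $n^{-1/2+\varepsilon}$. Comparing the algorithm's output with $\alpha_2$ therefore tells the two cases apart.
\end{proof}

\end{document}
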